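\documentclass{amsart}
\usepackage{amssymb,amscd}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pr}{\mathrm{pr}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\rc}{\mathrm{rc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}

\title{Exotic promotion operators on tensor products of type $A$ crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bandlow, Schilling and Thi\'ery conjectured that for $n\ge 2$ a tensor product of type $A_n$
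crystals of rectangular shapes has only one connected promotion operator up to isomorphism, and they
proved this for two factors. We show that the conjecture is false for every $n\ge 2$. If some rectangle
occurs $k$ times, the number of connected promotion operators is at least doubly exponential in $k$.
On a tensor power of one rectangle, the resulting affine crystals are regular and simple, satisfy the
combinatorial axioms of a perfect crystal, and have the usual energy function. Nevertheless they
admit no combinatorial $R$-matrix in general, and almost none of them is the crystal of a good module.
The construction uses the action of promotion on rigged configurations.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Kirillov--Reshetikhin (KR) crystals are the basic finite crystals of affine Lie algebras. In type
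$A_n^{(1)}$ the KR crystal $B^{r,s}$ consists of the semistandard tableaux with $r$ rows and $s$
columns. The affine structure on a tensor product of such crystals is obtained from the $A_n$
structure and one further map, the promotion operator $\pr$, which realizes the rotation of the
affine Dynkin diagram~\cite{KMN2,Sh}.

Highest weight crystals of simply-laced type are characterized by Stembridge's local axioms~\cite{St}.
A finite affine crystal has no highest weight element, so this theorem does not apply to it.
Kashiwara~\cite{Ka05} conjectured that the crystal of a good finite-dimensional module is a tensor
product of KR crystals. Bandlow, Schilling and Thi\'ery~\cite{BST} proposed a counterpart of this
statement which makes no reference to modules. They called a promotion operator any map that rotates
the content, rotates the classical crystal operators and has order $n+1$. They showed that an
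irreducible $A_n$-crystal has such an operator only if its shape is a rectangle, and that for $n\ge2$
a product of two rectangles has a single connected one. They conjectured that the same holds for any
number of rectangles.

In this paper we show that the conjecture fails, for every $n\ge 2$ and by a wide margin. Let
$B=(B^{r,s})^{\otimes k}$ with $k$ large. For an integer $M$ that grows exponentially with $k$, we
attach to each permutation $\pi\in S_M$ a connected promotion operator $\pr_\pi$ on $B$. The $M!$
affine crystals $B_\pi$ obtained in this way are pairwise non-isomorphic, and they stay so after
tensoring with any further KR crystals. For example, $(B^{1,1})^{\otimes 101}$ in type $A_2$ has at
least $1231!$ connected promotion operators.

The usual combinatorial conditions do not separate the crystals $B_\pi$ from $B$. They are regular
and simple, they satisfy the combinatorial axioms of perfectness, and they have the same energy
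function as $B$. So these conditions, even together with the Dynkin symmetry and the classical
decomposition, do not characterize tensor products of KR crystals. What fails is commutativity:
$B_\pi\otimes B_{\pi'}\cong B_{\pi'}\otimes B_\pi$ forces $\pi\pi'=\pi'\pi$.

Our main tool is the bijection $\Phi$ between paths and rigged configurations~\cite{KKR,KR,KSS,DS},
together with the description of the crystal operators~\cite{S06} and of promotion~\cite{SW} on
rigged configurations. We record the riggings of the strings of one fixed length in a binary word. The
classical crystal operators do not change the beginning of this word, and promotion moves it by a
bounded amount. We fix a position in the word and apply $\pi$ to a subword whenever it is carried past
that position. Two ideas are borrowed from other subjects. One is that strings behave like solitons whose
positions are the riggings, which comes from box-ball systems~\cite{KOSTY,KTT}. The other is
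to permute words that cannot overlap, which is the marker method of symbolic dynamics~\cite{He,BLR}.

The paper is arranged as follows. Section~\ref{sec:prelim} collects the definitions and the known
results that we use, and states the main result, Theorem~\ref{thm:main}. In
Section~\ref{sec:outline} we construct $\pr_\pi$, follow the construction in an example, and reduce
Theorem~\ref{thm:main} to five statements. These are proved in Sections~\ref{sec:classical}
to~\ref{sec:distinct}. The appendix contains three computations with paths.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries and the main result}\label{sec:prelim}

Throughout, $n\ge2$, $1\le r\le n$ and $s\ge 1$. We write $\alpha_a$ and $\omega_a$ for the simple
roots and fundamental weights of $A_n$, and $h_i$ for the simple coroots.

\subsection{Paths}
Let $B^{r,s}$ be the $A_n$-crystal of semistandard tableaux of shape $(s^r)$ over the alphabet
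$\{1,\dots,n+1\}$. Its highest weight element $u$ has all columns equal to $\{1,\dots,r\}$. An element
of a tensor product of such crystals is called a \textbf{path}. We identify the weight of a path with its
content $(\la_1,\dots,\la_{n+1})$ and write $\|\la\|^2=\sum_a\la_a^2$.

As in~\cite{SW}, our tensor product convention is opposite to Kashiwara's. To apply $e_i$ or $f_i$,
replace each factor $b$ by $\vp_i(b)$ plus signs followed by $\ve_i(b)$ minus signs, and cancel
adjacent pairs $-+$ repeatedly. Then $e_i$ acts at the leftmost remaining minus sign and $f_i$ at the
rightmost remaining plus sign. With $e_i^{\max}b=e_i^{\ve_i(b)}b$, it follows that
\begin{equation}\label{eq:emax}
 e_i^{\max}(b\otimes b')=b''\otimes e_i^{\max}b'\qquad\text{for some } b''.
\end{equation}
The word \textbf{classical} refers to the operators with $1\le i\le n$.

\subsection{Promotion operators and affine crystals}
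\begin{definition}[\cite{BST}]\label{def:promotion}
A \textbf{promotion operator} on an $A_n$-crystal of paths is a map $P$ from the crystal to itself such that
\begin{enumerate}
\item if $\wt(b)=(\la_1,\dots,\la_{n+1})$, then $\wt(Pb)=(\la_{n+1},\la_1,\dots,\la_n)$;
\item $P^{n+1}=\id$;
\item $Pe_i=e_{i+1}P$ and $Pf_i=f_{i+1}P$ for $1\le i<n$.
\end{enumerate}
It defines an affine crystal by $e_0=P^{-1}e_1P$ and $f_0=P^{-1}f_1P$. The operator is
\textbf{connected} if this affine crystal is connected. Two promotion operators are
\textbf{isomorphic} if their affine crystals are isomorphic.
\end{definition}

The standard promotion operator $\pr$ is given on each factor by jeu-de-taquin, and yields the tensor
product of KR crystals~\cite{Sh}. Promotion operators on two crystals, applied factorwise, give a
promotion operator on the tensor product, whose affine crystal is the tensor product of the two affine
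crystals.

By (2) and (3) we have $Pe_i=e_{i+1}P$ for all $i$ modulo $n+1$. So a power of $P$ carries any proper
set of nodes into $\{1,\dots,n\}$. Hence the affine crystal is \textbf{regular}: its restriction to any
proper set of nodes is the crystal of a finite-dimensional module.

The affine Weyl group acts on a regular crystal, the generator $S_i$ reflecting each $i$-string. An
element is \textbf{extremal} if every element of its orbit lies at an end of its $i$-string for every $i$.
A finite regular crystal is \textbf{simple} if for some weight $\la$ there is exactly one element of weight
$\la$, and the weights of all extremal elements are Weyl conjugates of $\la$.

\begin{theorem}[{\cite[Section 1]{AK}, \cite{Ok}}]\label{thm:AK}
In a finite regular crystal, every element is sent to an extremal element by some sequence of the
operators $e_i^{\max}$, $0\le i\le n$. Simple crystals are connected, and tensor products of simple
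crystals are simple. The KR crystals $B^{r,s}$ are simple.
\end{theorem}

We call a finite regular crystal $X$ \textbf{combinatorially perfect} of level $s$ if the following hold.
\begin{itemize}
\item $X\otimes X$ is connected.
\item $X$ has a greatest weight in the dominance order, and this weight has multiplicity one.
\item $\sum_{i=0}^n\ve_i(b)\ge s$ for all $b\in X$.
\item The maps $b\mapsto(\ve_i(b))_i$ and $b\mapsto(\vp_i(b))_i$ are bijections from the set where
equality holds onto the set of dominant weights of level $s$.
\end{itemize}
These are the axioms of a perfect crystal in~\cite{KMN1}, except for the existence of a module.
The crystal $B^{r,s}$ and its tensor powers are perfect of level $s$~\cite{KMN1,KMN2}.

\subsection{Rigged configurations}
From now on
\[
 B=(B^{r,s})^{\otimes k}.
\]
A \textbf{configuration} is a sequence of partitions $\nu=(\nu^{(1)},\dots,\nu^{(n)})$, and we put
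$\nu^{(0)}=\nu^{(n+1)}=\emptyset$. Let $m_i^{(a)}$ be the number of parts of length $i$ in $\nu^{(a)}$,
and let $Q_i^{(a)}$ be the number of boxes in its first $i$ columns. The \textbf{vacancy numbers} are
\begin{equation}\label{eq:vac}
 p_i^{(a)}=\delta_{a,r}\,k\min(i,s)-2Q_i^{(a)}+Q_i^{(a-1)}+Q_i^{(a+1)}\qquad(i\ge 0).
\end{equation}
In a \textbf{rigged configuration} each part carries an integer \textbf{label}. A part with its label is a
\textbf{string}. If a string in $\nu^{(a)}$ has length $i$ and label $J$, its \textbf{colabel} is
$p_i^{(a)}-J$, and it is \textbf{singular} if the colabel is $0$. The weight is
$ks\omega_r-\sum_a|\nu^{(a)}|\alpha_a$.

We recall the crystal $\RC$ of unrestricted rigged configurations from~\cite{S06}. Its highest weight
elements are the rigged configurations in which all labels and colabels are nonnegative. It is generated
from them by the following operators $f_a$, $1\le a\le n$.

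Let $x$ be the minimum of $0$ and the labels in $\nu^{(a)}$. Select a longest string of label $x$ in
$\nu^{(a)}$; if there is none, select a new string of length $0$ and label $0$. Then $f_a$ adds a box to the
selected string, gives it the label $x-1$, and preserves the \emph{colabels} of all other strings. It is
defined exactly when $\vp_a>0$, where
\begin{equation}\label{eq:phi}
 \vp_a=p^{(a)}_\infty-x\ge 0 .
\end{equation}
All colabels of an element of $\RC$ are nonnegative.

There is an isomorphism of classical crystals $\Phi\colon B\to\RC$~\cite{KSS,DS,S06}. We use its
recursive definition only in the appendix.

\subsection{Promotion on rigged configurations}
We regard $\RC$ as a subset of the corresponding crystal of rank $n+1$, in which there is an additional
partition $\nu^{(n+1)}$.

\begin{definition}\label{def:slide}
A \textbf{slide} acts in rank $n+1$ as follows. Select a shortest singular string in $\nu^{(n+1)}$, and
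let $\ell^{(n+1)}$ be its length. For $a=n,\dots,1$, select a shortest singular string in $\nu^{(a)}$ whose
length $\ell^{(a)}$ is at least $\ell^{(a+1)}$. Remove a box from each selected string, make it singular
again, and preserve the \emph{labels} of all other strings. We put $\ell^{(0)}=\infty$.
\end{definition}

\begin{theorem}[\cite{SW}]\label{thm:SW}
Let $b\in B$ have content $\la$. Then $\Phi(\pr\, b)$ is obtained from $\Phi(b)$ by applying
$f_1^{\la_1}f_2^{\la_2}\cdots f_{n+1}^{\la_{n+1}}$ in rank $n+1$, followed by $\la_{n+1}$ slides.
All these operations are defined.
\end{theorem}

\subsection{Energy}
The local energy $H\colon B^{r,s}\otimes B^{r,s}\to\Z$ is constant on classical components. Under $e_0$
it increases by $1$ if $e_0$ acts on the left factor, and decreases by $1$ otherwise~\cite{KMN1,Sh}. The
\textbf{energy} of $b=b_1\otimes\dots\otimes b_k$ is
\[
 D(b)=\sum_{j=1}^{k-1}j\,H(b_j\otimes b_{j+1}).
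\]
It is constant on classical components. It changes by $1-k$ when $e_0$ acts on $b_k$, and by $1$ when
$e_0$ acts on another factor. By~\eqref{eq:emax},
\begin{equation}\label{eq:energy}
 D(e_0^{\max}b)=D(b)+\ve_0(b)-k\,\ve_0(b_k).
\end{equation}
The bijection $\Phi$ identifies energy with cocharge~\cite{KSS,DS}. We need only the following
consequence.

\begin{theorem}[\cite{KSS,DS}]\label{thm:KSS}
If $b\in B$ is classically highest weight, then $D(b)$ is determined by the configuration of $\Phi(b)$
and the sum of its colabels.
\end{theorem}

\subsection{The main result}
Let $\mathrm{Cat}_m=\frac1{m+1}\binom{2m}{m}$.

\begin{theorem}\label{thm:main}
Let $t$ and $k$ be integers with
\begin{equation}\label{eq:bounds}
 t\ge 4n+5\qquad\text{and}\qquad k>2(s+1)(t+4n+4),
\end{equation}
and let $B=(B^{r,s})^{\otimes k}$. There are an integer $M\ge \mathrm{Cat}_{t-1}/t^2$ and promotion
operators $\pr_\pi$ on $B$, indexed by $\pi\in S_M$ and with $\pr_{\id}=\pr$, whose affine crystals
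$B_\pi$ have the following properties.
\begin{enumerate}
\item For any tensor product $C$ of KR crystals, possibly empty, the $M!$ crystals $C\otimes B_\pi$ are
simple, hence connected, and pairwise non-isomorphic.
\item $B_\pi$ is regular and combinatorially perfect of level $s$. It has the same functions
$\ve_i,\vp_i$ as $B$ for $0\le i\le n$, and its operator $e_0^\pi$ satisfies $D(e_0^\pi b)=D(e_0b)$.
\item If $B_\pi\otimes B_{\pi'}\cong B_{\pi'}\otimes B_\pi$, then $\pi\pi'=\pi'\pi$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:BST}
The conjecture of~\cite{BST} is false for every $n\ge2$. Uniqueness fails for each tensor product of
rectangles in which some $B^{r,s}$ occurs more than $2(s+1)(8n+9)$ times. If $N(k)$ is the number of
isomorphism classes of connected promotion operators on $(B^{r,s})^{\otimes k}$, then
\[
 c_1k\le\log\log N(k)\le c_2k
\]
for all large $k$, with positive constants $c_1,c_2$ depending on $n,r,s$.
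\end{corollary}

\begin{proof}
The order of the factors does not affect the classical crystal, so the second claim is
Theorem~\ref{thm:main}(1) with $t=4n+5$. For the lower bound take $t$ as large as~\eqref{eq:bounds}
allows. Then $t$ grows linearly in $k$ and $M$ grows exponentially in $t$. The upper bound follows from
$N(k)\le|B|!$.
\end{proof}

\begin{corollary}\label{cor:good}
At most $2^M$ of the $M!$ crystals $B_\pi$ are crystals of good modules in the sense of~\cite{Ka02}.
\end{corollary}

\begin{proof}
If $X$ and $Y$ are crystals of good modules, the combinatorial $R$-matrix gives
$X\otimes Y\cong Y\otimes X$~\cite{Ka02}. By Theorem~\ref{thm:main}(3), the permutations in question
generate an abelian subgroup of $S_M$. An abelian group acts on each orbit through a regular action.
Its order is therefore at most the product of the orbit sizes, which is at most $2^M$.
\end{proof}

\begin{remark}
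We do not claim that any $B_\pi$ with $\pi\ne\id$ comes from a module, so Theorem~\ref{thm:main} is
consistent with Kashiwara's conjecture. We have not tried to optimize~\eqref{eq:bounds}. We do not know
the least number of factors for which uniqueness fails, nor whether it can fail when the rectangles are
pairwise distinct.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Outline of the proof of Theorem~\ref{thm:main}}\label{sec:outline}

Fix $t$ and $k$ as in~\eqref{eq:bounds} and put
\[
 \Gamma=(n+1)(s+1),\qquad d=t(s+1)+4\Gamma .
\]
Then~\eqref{eq:bounds} gives
\begin{equation}\label{eq:sizes}
 t(s+1)>4\Gamma\qquad\text{and}\qquad d<k/2 .
\end{equation}

\subsection{The word of a rigged configuration}
By an \textbf{$s$-string} we mean a string of length $s$ in $\nu^{(r)}$.

\begin{definition}
If $\rc$ has $n_c$ $s$-strings of colabel $c$, its \textbf{word} is the infinite binary word
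\[
 W(\rc)=1^{n_0}\,0\;1^{n_1}\,0\;1^{n_2}\,0\cdots .
\]
For $b\in B$ we write $W(b)=W(\Phi(b))$.
\end{definition}

Each letter $1$ stands for an $s$-string, whose colabel is the number of zeros before that letter. If the
$i$-th $s$-string in order of increasing colabel has colabel $c$, it occupies position $c+i$.

Suppose that we permute the letters of $W(\rc)$ in an interval of positions $[\alpha,\beta]$. The new word
prescribes new colabels for the $s$-strings. Leaving the configuration and all other strings as they are,
we obtain a rigged configuration $\rc'$. We call it a \textbf{rearrangement} of $\rc$ in $[\alpha,\beta]$.

The first theorem says that the classical operators neither read nor alter the first $d$ letters.

\begin{theorem}\label{thm:classical}
Let $\rc\in\RC$, in rank $n$ or $n+1$, and let $\rc'$ be a rearrangement of $\rc$ in $[1,d]$. Then
$\rc'\in\RC$. For each classical $f_a$, the element $f_a\rc$ is defined if and only if $f_a\rc'$ is. In that
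case $W(f_a\rc)$ and $W(\rc)$ have the same first $d$ letters, and $f_a\rc'$ is obtained from $f_a\rc$ by
the same rearrangement.
\end{theorem}
\begin{proof}
See Section~\ref{sec:classical}.
\end{proof}

Through $\Phi$ we may thus speak of rearrangements of paths. The second theorem says that promotion
only translates the middle of this part of the word.

\begin{theorem}\label{thm:shift}
Let $\Gamma+2\le\alpha\le\beta\le d-\Gamma$, let $b\in B$ and let $j\in\Z$. There is an integer $\delta$
with $|\delta|\le\Gamma$ such that the subword of $W(b)$ in $[\alpha,\beta]$ equals the subword of
$W(\pr^jb)$ in $[\alpha+\delta,\beta+\delta]$. If $b'$ is a rearrangement of $b$ in $[\alpha,\beta]$, then
$\pr^jb'$ is the corresponding rearrangement of $\pr^jb$ in $[\alpha+\delta,\beta+\delta]$.
\end{theorem}
\begin{proof}
See Section~\ref{sec:shift}.
\end{proof}

\subsection{The twisted promotion operators}
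A \textbf{primitive Dyck word} is a word with $t$ ones and $t$ zeros in which every proper nonempty prefix
has more ones than zeros. There are $\mathrm{Cat}_{t-1}$ of them. A \textbf{pattern} is a word obtained
from a primitive Dyck word by replacing each $0$ by $0^s$. It has length $t(s+1)$.

Give each $1$ the value $s$ and each $0$ the value $-1$. A proper nonempty prefix of a pattern then has
positive value, and a proper nonempty suffix has negative value. Hence \emph{two distinct occurrences of
patterns in a word never overlap}.

The \textbf{area} of a pattern is the number of pairs in which a $0$ precedes a $1$. It takes at most $t^2$
values. Fix a set $\A$ of patterns of equal area, let $M=|\A|$, and identify $S_M$ with the group of
permutations of $\A$. We can choose $\A$ with $M\ge\mathrm{Cat}_{t-1}/t^2$.

\begin{definition}
A path $b\in B$ is \textbf{marked} if some word of $\A$ occurs in $W(b)$ starting at a position
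$h(b)\le4\Gamma+1$. A marked path is
\[
 \text{\textbf{low} if }\ \Gamma+2\le h(b)\le 2\Gamma+1,\qquad
 \text{\textbf{high} if }\ 2\Gamma+2\le h(b)\le 3\Gamma+1 .
\]
For $\pi\in S_M$ define $\sigma_\pi\colon B\to B$ as follows. If $b$ is marked, $\sigma_\pi b$ is the
rearrangement that replaces the occurring word $A$ by $\pi(A)$. Otherwise $\sigma_\pi b=b$.
\end{definition}

By~\eqref{eq:sizes} the occurrence is unique and lies within the first $d$ letters. So $\pi\mapsto\sigma_\pi$
is a group action that preserves $h$. By Theorem~\ref{thm:classical}, being marked and the value of $h$
depend only on the classical component, and $\sigma_\pi$ is an automorphism of the classical crystal.
Since the words of $\A$ have equal area, $\sigma_\pi$ preserves the sum of the colabels.
Theorem~\ref{thm:KSS} now gives
\begin{equation}\label{eq:Dsigma}
 D\circ\sigma_\pi=D .
\end{equation}

If $b$ is low or high, its pattern lies in $[\Gamma+2,d-\Gamma]$. Theorem~\ref{thm:shift} then has the
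following consequence.

\begin{corollary}\label{cor:commute}
Let $b$ be low or high and let $j\in\Z$. Then $\pr^jb$ is marked, $|h(\pr^jb)-h(b)|\le\Gamma$, and
$\pr^j\sigma_\pi b=\sigma_\pi\pr^jb$ for all $\pi$.
\end{corollary}

\begin{definition}
For $b\in B$ and $\pi\in S_M$ let
\[
 \pr_\pi(b)=\sigma_\pi^{\kappa(b)}\,\pr(b),\qquad
 \kappa(b)=\begin{cases}
 1&\text{if $b$ is low and $\pr(b)$ is high,}\\
 -1&\text{if $b$ is high and $\pr(b)$ is low,}\\
 0&\text{otherwise.}
 \end{cases}
\]
\end{definition}

\subsection{An example}
Take $n=2$, $r=s=1$, $t=13$ and $k=101$. Then $\Gamma=6$ and $d=50$. A path is low if $8\le h\le13$ and
high if $14\le h\le 19$. The patterns
\[
 A=1^{11}\,0\,1\,1\,0^{12},\qquad A'=1^{12}\,0\,0\,1\,0^{11}
\]
both have area $2$. Let $\A=\{A,A'\}$ and let $\pi$ be the transposition. Consider the highest weight
paths with $101$ letters
\[
 b_j=1^j\,(21)^{11}\,1\,(21)^2\,11\cdots1,\qquad b'_j=1^j\,(21)^{12}\,11\,(21)\,11\cdots1 .
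\]
Both have $\nu^{(1)}=(1^{13})$ and $\nu^{(2)}=\emptyset$. Their words are $0^jA\,00\cdots$ and
$0^jA'\,00\cdots$, so $h=j+1$ for $j\le 24$.

For $j\ge1$, apply $\pr^2$ and pass to the classical highest weight element. This sends $b_j$ to $b_{j-1}$
and $b'_j$ to $b'_{j-1}$. With $\pr_\pi$ in place of $\pr$ only the step $j=13$ changes:
\[
\begin{array}{ccccccccccc}
\cdots&\to&b_{14}&\to&b_{13}&\to&b'_{12}&\to&b'_{11}&\to&\cdots\\
\cdots&\to&b'_{14}&\to&b'_{13}&\to&b_{12}&\to&b_{11}&\to&\cdots
\end{array}
\]
Relabelling paths would undo this change near the step $j=13$. It cannot be undone globally, because
both ends of both chains are tied to the highest weight element of $B$ by arrows that have not changed.

The largest choice of $\A$ for these parameters has at least $208012/169$ elements, so $M\ge1231$.

\subsection{The reduction}
Three more statements are needed.

\begin{theorem}\label{thm:promotion}
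The map $\pr_\pi$ is a promotion operator. Its affine crystal $B_\pi$ has the same functions $\ve_i,\vp_i$
as $B$. For $0\le m\le\ve_0(b)$ we have $(e_0^\pi)^mb=\sigma_\pi^je_0^mb$ for some integer $j$
depending on $b$ and $m$.
\end{theorem}
\begin{proof}
See Section~\ref{sec:promotion}.
\end{proof}

\begin{theorem}\label{thm:simple}
The crystal $B_\pi$ is simple.
\end{theorem}
\begin{proof}
See Section~\ref{sec:simple}.
\end{proof}

\begin{theorem}\label{thm:distinct}
Let $C$ be a tensor product of KR crystals, possibly empty. If
\[
 C\otimes B_{\pi_1}\otimes B_{\pi_2}\cong C\otimes B_{\pi'_1}\otimes B_{\pi'_2},
\]
then $\pi_2\pi_1=\pi_2'\pi_1'$.
\end{theorem}
\begin{proof}
See Section~\ref{sec:distinct}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorems~\ref{thm:simple} and~\ref{thm:AK}, the crystals $C\otimes B_\pi$ and $B_\pi\otimes B_\pi$
are simple and connected. If $C\otimes B_\pi\cong C\otimes B_{\pi'}$, tensor on the right with $B_{\id}$ and
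apply Theorem~\ref{thm:distinct} to get $\pi=\pi'$. This proves (1).

In (2), the statements on $\ve_i$, $\vp_i$ and $D$ follow from Theorem~\ref{thm:promotion}
and~\eqref{eq:Dsigma}, and regularity holds for every promotion operator. Apart from the connectedness
of $B_\pi\otimes B_\pi$, combinatorial perfectness involves only $\wt$, $\ve_i$ and $\vp_i$. It is
therefore inherited from $B$.

Part (3) is Theorem~\ref{thm:distinct} with $C$ empty.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:classical}}\label{sec:classical}

Write $p_i=p_i^{(r)}$ and $m=m_s^{(r)}$, and let $x$ be the minimum of $0$ and the labels in $\nu^{(r)}$.
The following convexity estimate is where the multiplicity $k$ enters.

\begin{lemma}\label{lem:convex}
For $\rc\in\RC$ we have $p_s+m\ge x+k/2$.
\end{lemma}

\begin{proof}
By~\eqref{eq:vac}, for $i\ge1$,
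\begin{equation}\label{eq:second}
 2p_i-p_{i-1}-p_{i+1}=k\,\delta_{i,s}-2m_i^{(r)}+m_i^{(r-1)}+m_i^{(r+1)} .
\end{equation}
We have $p_i\ge x$ in three cases: for $i=0$; for $i$ the length of a string of $\nu^{(r)}$, because
colabels are nonnegative; and for all large $i$, by~\eqref{eq:phi}. Between such indices the sequence
$p_i$ is concave by~\eqref{eq:second}. So $p_i\ge x$ for all $i$. Now~\eqref{eq:second} with $i=s$
gives $2p_s\ge 2x+k-2m$.
\end{proof}

Let $\rc'$ be a rearrangement of $\rc\in\RC$ in $[1,d]$. We do not yet assume that $\rc'\in\RC$.

\begin{lemma}\label{lem:select}
The number $x$ is the same for $\rc$ and $\rc'$, and the rule for $f_r$ selects the same string in both. If
this is an $s$-string, it is the last one and its position is greater than $d$.
\end{lemma}

\begin{proof}
Among the $s$-strings, the last one has the smallest label. So only the last one can influence $x$ or be
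selected.

Suppose that in $\rc$ it has position greater than $d$. Then it is also the last $s$-string of $\rc'$, with the
same label, and the claim follows.

Otherwise all $s$-strings of $\rc$ and of $\rc'$ have position at most $d$. Let $c$ be the colabel of the last
$s$-string in either of them, so that $c+m\le d$. By Lemma~\ref{lem:convex} for $\rc$, its label is
\[
 p_s-c\ge p_s+m-d\ge x+k/2-d>x .
\]
So in both rigged configurations the $s$-strings play no role in the selection.
\end{proof}

We now compare the effect of $f_a$ on $\rc$ and on $\rc'$. By Lemma~\ref{lem:select}, the right side
of~\eqref{eq:phi} is the same for both.

If $a\ne r$, then $f_a$ reads only $\nu^{(a)}$ and preserves all colabels in $\nu^{(r)}$. The word does not
change.

Let $a=r$. The strings that are not selected keep their colabels, so the word changes in only two
situations.
\begin{itemize}
\item The selected string has length $s$. By Lemma~\ref{lem:select}, the last $1$ of the word disappears,
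and its position was greater than $d$.
\item The selected string has length $s-1$, which includes the new string if $s=1$. It becomes an
$s$-string with label $x-1$, while $p_s$ drops by $2$. So its colabel is $p_s-x-1$, where $p_s$ is the old
value. All old $s$-strings had labels greater than $x$, since the selected string is a longest one of label
$x$. Their colabels are therefore at most $p_s-x-1$. Thus the word acquires a new last $1$, in position
\[
 (p_s-x-1)+(m+1)\ge k/2>d .
\]
\end{itemize}
In every case the first $d$ letters are unchanged, and the rule for $f_a$ commutes with the rearrangement.

It remains to see that $\rc'\in\RC$. Write $\rc=f_{a_1}\cdots f_{a_j}\rc_0$ with $\rc_0$ of highest weight,
and let $\rc_0'$ be the corresponding rearrangement of $\rc_0$. Its colabels are nonnegative by
construction. Its labels are nonnegative by Lemma~\ref{lem:select}, because $x=0$ for $\rc_0$. So $\rc_0'$
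is a highest weight element of $\RC$. By what we have shown, $f_{a_1}\cdots f_{a_j}\rc_0'$ is defined and
equals $\rc'$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:shift}}\label{sec:shift}

Call a slide \textbf{active} if $\ell^{(r+1)}\le s+1$. This makes sense for all $r\le n$, because slides act
in rank $n+1$.

\begin{lemma}\label{lem:slide}
A slide that is not active leaves the word unchanged. An active slide deletes at most one letter from the
beginning of the word, and then inserts at most one letter there. The selected strings and the change to
the word depend on the colabels of the $s$-strings only through the first letter of the word.
\end{lemma}

\begin{proof}
The selection depends on the colabels of the $s$-strings only through whether one of them is singular,
that is, whether the word begins with $1$.

Recall that $\ell^{(r+1)}\le\ell^{(r)}\le\ell^{(r-1)}$. By~\eqref{eq:vac} a slide changes $p_s^{(r)}$ by
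\[
 \Delta=\begin{cases}
 -1&\text{if }\ell^{(r+1)}\le s<\ell^{(r)},\\
 1&\text{if }\ell^{(r)}\le s<\ell^{(r-1)},\\
 0&\text{otherwise.}
 \end{cases}
\]
The $s$-strings that are not selected keep their labels, so their colabels change by $\Delta$. The word
therefore changes by the following steps, in this order.
\begin{itemize}
\item If $\ell^{(r)}=s$, the initial $1$ is deleted.
\item If $\Delta=-1$, there is no singular $s$-string, and the initial $0$ is deleted.
\item If $\Delta=1$, a $0$ is inserted at the beginning.
\item If $\ell^{(r)}=s+1$, a singular $s$-string is created, and a $1$ is inserted at the beginning.
\end{itemize}
The first two cases exclude each other, and so do the last two. In each case $\ell^{(r+1)}\le s+1$.
\end{proof}

By Theorem~\ref{thm:SW}, the passage from $b$ through $\pr\,b,\pr^2b,\dots$ to $\pr^{n+1}b=b$ is a
sequence of operators $f_a$ and slides on rigged configurations.

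\begin{lemma}\label{lem:count}
This sequence contains at most $\Gamma$ active slides.
\end{lemma}

\begin{proof}
Consider the number $Q=Q^{(r+1)}_{s+1}$. An active slide lowers it by one. Other slides, and the operators
$f_a$ with $a\ne r+1$, do not change it.

Suppose that $f_{r+1}$ selects a string of length $i$ and label $x$. Afterwards this string has length $i+1$
and label $x-1$. The strings of length at most $i$ keep their labels, since their vacancy numbers do not
change, and these labels are at least $x$. So an immediately following $f_{r+1}$ selects a string of length
at least $i+1$. Hence a power of $f_{r+1}$ adds at most one box to each column of $\nu^{(r+1)}$, and
raises $Q$ by at most $s+1$.

The sequence contains $n+1$ such powers. At its end $Q$ has returned to its initial value. So there are
at most $(n+1)(s+1)=\Gamma$ active slides.
\end{proof}

To prove Theorem~\ref{thm:shift}, we may assume $0\le j\le n$. Follow the subword of $W(b)$ in
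$[\alpha,\beta]$ along the sequence. We claim that after each step it is intact and has moved by at most
the number of active slides made so far. We also claim that the corresponding stage of the computation
for $b'$ differs from that for $b$ only by the given rearrangement of this subword.

Assume both claims before some step. By Lemma~\ref{lem:count} the subword then lies in
$[\alpha-\Gamma,\beta+\Gamma]\subseteq[2,d]$. If the step is an operator $f_a$, the claims persist by
Theorem~\ref{thm:classical}. Here the same $f_a$ is due for $b'$, because the weights agree. If the step is
a slide, they persist by Lemma~\ref{lem:slide}, because the subword does not contain the first letter.
Stopping after $j$ promotions gives the theorem. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:promotion}}\label{sec:promotion}

Write $\sigma=\sigma_\pi$. Condition (1) of Definition~\ref{def:promotion} holds because $\sigma$ preserves
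weights.

\subsection{The order}
Let $Z$ be the union of the $\pr$-orbits that contain both a low and a high path. By
Corollary~\ref{cor:commute}, every path in such an orbit is marked, with $h\le3\Gamma+1$ because of the
low path and $h\ge\Gamma+2$ because of the high path. So every element of $Z$ is low or high.

By the same corollary $\sigma$ commutes with $\pr$ on $Z$. Since it preserves $h$, it maps $Z$ onto
itself. Define a bijection $g$ of $Z$ by
\[
 g(b)=\begin{cases} b&\text{if $b$ is low,}\\ \sigma b&\text{if $b$ is high.}\end{cases}
\]
For $b\in Z$ we get $g\,\pr\,g^{-1}(b)=\sigma^{\kappa(b)}\pr(b)=\pr_\pi(b)$. The complement of $Z$ is stable
under $\pr$, and there $\pr_\pi=\pr$. Hence $\pr_\pi^{n+1}=\id$.

\subsection{The crystal operators}
Let $1\le i<n$ and suppose that $e_ib$ is defined. Then $b$ and $e_ib$ lie in one classical component, and
so do $\pr(b)$ and $\pr(e_ib)=e_{i+1}\pr(b)$. Hence $\kappa(e_ib)=\kappa(b)$, and
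\[
 \pr_\pi(e_ib)=\sigma^{\kappa(b)}e_{i+1}\pr(b)=e_{i+1}\pr_\pi(b).
\]
If $e_ib$ is undefined, so are $e_{i+1}\pr(b)$ and $e_{i+1}\pr_\pi(b)$. The same argument applies to $f_i$.
So $\pr_\pi$ is a promotion operator.

\subsection{The $0$-arrows}
Since $\sigma$ is a classical automorphism, $\ve_1(\pr_\pi b)=\ve_1(\pr\, b)$, and likewise for $\vp_1$. So
$\ve_0$ and $\vp_0$ are the same in $B_\pi$ as in $B$.

Let $z=(e_0^\pi)^mb$ and $y=\pr(e_0^mb)=e_1^m\pr(b)$. From $\pr_\pi(z)=e_1^m\pr_\pi(b)$ we get
\[
 \pr(z)=\sigma^jy,\qquad j=\kappa(b)-\kappa(z).
\]
If $j=0$, then $z=e_0^mb$. If $j\ne0$, then $\pr(b)$ or $\pr(z)$ is low or high, and therefore so is $y$.
Corollary~\ref{cor:commute} gives $z=\sigma^j\pr^{-1}(y)=\sigma^je_0^mb$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:simple}}\label{sec:simple}

The weight $ks\omega_r$ has multiplicity one. So it suffices to show that $B_\pi$ has no extremal element
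of dominant weight $\la\ne ks\omega_r$. Suppose that it has, and among the extremal elements of weight
$\la$ choose $b$ with $D(b)$ minimal. Then $b$ is classically highest weight, so its rightmost factor is $u$.

The path $b$ has $ks$ columns of height $r$. Let $p$ be the number of letters that occur in every column,
and let $q$ be the number of letters that occur at all. These letters are $1,\dots,p$ and $1,\dots,q$
respectively. Since $\la\ne ks\omega_r$, we have $p<r<q$. Put
\[
 b'=(S_n\cdots S_{q+1}S_q)(S_1\cdots S_{p-1}S_p)\,b .
\]
The underlying permutation of the letters sends $p+1$ to $1$ and $q$ to $n+1$.

Whenever a reflection $S_a$ is applied in this product, either $a$ occurs in every column or $a+1$ occurs
in none. Then $\ve_a$ vanishes on every factor, so $S_a$ acts as $S_a$ on each factor. It follows that
the columns of the rightmost factor $b'_k$ of $b'$ are the image of $\{1,\dots,r\}$ under the permutation.
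They contain $1$ and do not contain $n+1$. Thus $\ve_0(b_k')=s$.

The element $b'$ is extremal in $B_\pi$, and $\langle h_0,\wt(b')\rangle=\la_q-\la_{p+1}\le0$. Hence
\[
 \ve_0(b')=\la_{p+1}-\la_q<ks,
\]
and the reflection $S_0$ of $B_\pi$ sends $b'$ to $b''=(e_0^\pi)^{\max}b'$. By Theorem~\ref{thm:promotion},
\eqref{eq:Dsigma} and~\eqref{eq:energy},
\[
 D(b'')=D(e_0^{\max}b')=D(b')+\ve_0(b')-ks<D(b')=D(b).
\]
Classical reflections take $b''$ to an extremal element of weight $\la$ with the same energy. This
contradicts the choice of $b$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:distinct}}\label{sec:distinct}

Both crystals have the underlying classical crystal $X=C\otimes B\otimes B$. Their promotion operators are
\[
 P=\pr\otimes\pr_{\pi_1}\otimes\pr_{\pi_2},\qquad P'=\pr\otimes\pr_{\pi'_1}\otimes\pr_{\pi'_2}.
\]
Let $\psi\colon X\to X$ be an isomorphism from the first affine crystal to the second. It fixes the unique
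element of greatest weight. The map $(P')^{-1}\psi P$ is another such isomorphism. Both crystals are connected by
Theorems~\ref{thm:simple} and~\ref{thm:AK}, so the two isomorphisms coincide:
\begin{equation}\label{eq:psi}
 \psi P=P'\psi .
\end{equation}

We show that $\psi$ fixes the paths at both ends of the chains seen in the example, and then compare the
chains.

\subsection{Paths fixed by $\psi$}
Let $F$ be the set of fixed points of $\psi$. It is a union of classical components, and it contains the
component of greatest weight.

Call $z=c\otimes b'\otimes b''\in X$ \textbf{untwisted} if $\kappa(b')=\kappa(b'')=0$. Then
$Pz=P'z=\pr(z)$, and~\eqref{eq:psi} gives
\begin{equation}\label{eq:F}
 z\in F\iff\pr(z)\in F\qquad\text{for untwisted }z.
\end{equation}

Let $\mu=2ks\omega_r-ts\alpha_r$. This weight is dominant, because $t\le k$.

\begin{lemma}\label{lem:fixed}
If $c\in C$, $v\in B\otimes B$ and $\|\wt(v)\|>\|\mu\|$, then $c\otimes v$ is untwisted and belongs to $F$.
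\end{lemma}

\begin{proof}
The highest weight element of a marked classical component of $B$ has at least $t$ $s$-strings. Its
weight is therefore at most $ks\omega_r-ts\alpha_r$ in the dominance order. If one of the two factors of
$v$ were marked, the highest weight $\la$ of the classical component of $v$ would satisfy $\la\le\mu$.
Both weights are dominant, so this would give $\|\wt(v)\|\le\|\la\|\le\|\mu\|$. Hence neither factor is
marked, and $z=c\otimes v$ is untwisted.

Now use the standard affine structure on $X$. By~\eqref{eq:emax}, $e_i^{\max}$ acts on $v$ as
$e_i^{\max}$, and this does not decrease $\|\wt(v)\|$. So $e_i^{\max}z$ again satisfies the hypothesis of
the lemma.

We claim that $z\in F$ if and only if $e_i^{\max}z\in F$. For $i\ne0$ this is clear. For $i=0$, the paths
$\pr(z)$ and $\pr(e_0^{\max}z)$ lie in one classical component, and~\eqref{eq:F} applies to both $z$ and
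$e_0^{\max}z$.

By Theorem~\ref{thm:AK}, some sequence of these operators takes $z$ to an extremal element of the
standard crystal. That crystal is simple, so this element lies in the classical component of greatest
weight, and hence in $F$.
\end{proof}

\subsection{The chains}
We use the paths $b(y)$ attached to binary words $y$ in Appendix~\ref{sec:appendix}. For $A\in\A$, take
its primitive Dyck word, replace each $1$ by $10$, and delete the final zeros. Call the resulting word
$Y(A)$. It has $t$ ones, no two of them adjacent, and its length is less than $3t$. Let $J(A)=2k-|Y(A)|$.
For $0\le j\le J(A)$ put
\[
 y_j(A)=0^j\,Y(A)\,0^{J(A)-j},\qquad v_j(A)=b(y_j(A))\in B\otimes B .
\]

Let $E$ be the product of the classical operators $e_i^{\max}$ along a reduced word for the longest
element of $S_{n+1}$. It sends each path to the highest weight element of its classical component.
By~\eqref{eq:emax}, $E(c\otimes v)=c'\otimes Ev$ for some $c'$.

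We first consider the standard promotion. By Lemma~\ref{lem:letters},
\[
 E\,\pr^{n+1-r}\,v_j(A)=E\,b\bigl(\overline{y_j(A)}\bigr).
\]
For $j\ge1$, each $0$ of the complementary word $\overline{y_j(A)}$ is matched with the $1$ directly before
it. For $j=0$ the same holds except for the initial $0$, which is unmatched. In $y_{J(A)}(A)$ itself, every
$1$ except the final one is matched. Lemma~\ref{lem:raise} therefore gives
\begin{align}
 E\,\pr^{n+1-r}\,v_j(A)&=v_{j-1}(A)\qquad(1\le j\le J(A)),\label{eq:step}\\
 \wt\bigl(E\,\pr^{n+1-r}\,v_0(A)\bigr)&=\wt\bigl(E\,v_{J(A)}(A)\bigr)=\mu+s\alpha_r .\label{eq:ends}
\end{align}
Note that $\|\mu+s\alpha_r\|>\|\mu\|$, because $\mu$ is dominant.

Next we determine where $\kappa$ is nonzero during these promotions. Write $v_j(A)=b(y')\otimes b(y'')$
with $y'$ and $y''$ of length $k$, and let $y$ be either of these halves. By Lemma~\ref{lem:letters}, the
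first $n-r$ promotions keep $b(y)$ in its classical component, so $\kappa=0$ for them. The last promotion
takes it to the component of $b(\bar y)$.

If $\kappa\ne0$ at this last promotion, then $b(y)$ is marked. Its highest weight is then at most
$ks\omega_r-ts\alpha_r$, so by Lemma~\ref{lem:raise} the word $y$ contains $t$ matched ones. Thus
$y=0^iY(A)0\cdots0$ for some $i\ge 0$, with at least one final $0$. For such $y$, Lemma~\ref{lem:word}
gives
\begin{equation}\label{eq:word}
 W(b(y))=0^{si}A\,00\cdots .
\end{equation}
For $i\ge 1$ the component of $b(\bar y)$ is the one with $i-1$ in place of $i$, and for $i=0$ it is not
marked. So the position of the pattern moves from $si+1$ to $s(i-1)+1$. Since $s\le\Gamma$, we conclude
that $\kappa=-1$ if
\[
 i=i_0:=\lceil(2\Gamma+1)/s\rceil,
\]
and $\kappa=0$ otherwise. By~\eqref{eq:sizes} we have $i_0+3t<k$, so the offset $i_0$ does occur in both
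halves. It occurs for $j=k+i_0$ in the right half and for $j=i_0$ in the left half.

Let $T=EP^{n+1-r}$. The maps $\sigma_\pi\otimes\id$ and $\id\otimes\sigma_\pi$ are classical automorphisms
of $B\otimes B$, so they commute with $E$. Their effect on the paths $v_{j}(A)$ at offset $i_0-1$ can be read
from~\eqref{eq:word}. Together with~\eqref{eq:step} this shows that, for $j\ge1$ and some $c'\in C$,
\[
 T\bigl(c\otimes v_j(A)\bigr)=c'\otimes
 \begin{cases}
 v_{j-1}(\pi_2^{-1}A)&\text{if }j=k+i_0,\\
 v_{j-1}(\pi_1^{-1}A)&\text{if }j=i_0,\\
 v_{j-1}(A)&\text{otherwise.}
 \end{cases}
\]
The same formula holds for $T'=E(P')^{n+1-r}$, with $\pi_1'$ and $\pi_2'$.

\subsection{Conclusion}
Fix $A\in\A$ and $c\in C$, and let $J=J(A)$ and $z=c\otimes v_J(A)$. By~\eqref{eq:ends} and
Lemma~\ref{lem:fixed} we have $Ez\in F$, so $z\in F$. The formula above gives
\[
 T^Jz=c_1\otimes v_0\bigl((\pi_2\pi_1)^{-1}A\bigr),\qquad
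 (T')^Jz=c_2\otimes v_0\bigl((\pi'_2\pi'_1)^{-1}A\bigr)
\]
for some $c_1,c_2\in C$. By~\eqref{eq:psi}, $\psi(T^Jz)=(T')^Jz$.

The next $n+1-r$ promotions applied to $T^Jz$ are all at untwisted paths, since $0\ne i_0$. By~\eqref{eq:ends}
and Lemma~\ref{lem:fixed}, they lead to a classical component contained in $F$. So $T^Jz\in F$
by~\eqref{eq:F}. Hence $T^Jz=(T')^Jz$, and $(\pi_2\pi_1)^{-1}A=(\pi_2'\pi_1')^{-1}A$. This holds for every
$A\in\A$. \qed

\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Paths attached to binary words}\label{sec:appendix}

Let $u'\in B^{r,s}$ be the tableau with all columns equal to $\{1,\dots,r-1,r+1\}$. For a finite binary
word $y$, let $b(y)$ be the path whose $j$-th factor is $u$ if $y_j=0$, and $u'$ if $y_j=1$. Let $\bar y$ be
the word obtained from $y$ by exchanging $0$ and $1$. We match the letters of $y$ like parentheses, a $1$
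opening and a $0$ closing.

\begin{lemma}\label{lem:letters}
For $0\le j\le n-r$, the path $\pr^jb(y)$ lies in the classical component of $b(y)$. The path
$\pr^{n+1-r}b(y)$ lies in the classical component of $b(\bar y)$.
\end{lemma}

\begin{proof}
Let $U$ be a set of $r-1$ letters, and let $p<q$ be letters outside $U$. Let $b_{U,p,q}(y)$ be the path
whose $j$-th factor has all columns equal to $U\cup\{p\}$ if $y_j=0$, and to $U\cup\{q\}$ if $y_j=1$.

If $\{a,a+1\}\ne\{p,q\}$, then one of $a,a+1$ occurs in every column or in none. So $S_a$ acts on this path
by transposing $a$ and $a+1$ in every column. Such transpositions take $(U,p,q)$ to
$(\{1,\dots,r-1\},r,r+1)$. Hence $b_{U,p,q}(y)$ lies in the classical component of $b(y)$.

A tableau with equal columns is determined by its content. So $\pr$ acts on it by adding $1$ to each letter
modulo $n+1$. Starting from $(p,q)=(r,r+1)$, the inequality $p<q$ survives $n-r$ promotions. The next
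one sends $(n,n+1)$ to $(n+1,1)$, which exchanges the roles of $0$ and $1$.
\end{proof}

\begin{lemma}\label{lem:raise}
The highest weight element in the classical component of $b(y)$ is $b(y^\circ)$, where $y^\circ$ is obtained
from $y$ by changing every unmatched $1$ to $0$. If $y$ has length $m$ and contains $g$ matched pairs, its
weight is $ms\omega_r-gs\alpha_r$.
\end{lemma}

\begin{proof}
For $1\le a\le n$ with $a\ne r$, the function $\ve_a$ vanishes on $u$ and $u'$. For $a=r$, the factor $u$
contributes $s$ plus signs and $u'$ contributes $s$ minus signs. Hence $e_r^{\max}b(y)=b(y^\circ)$, and this
path is classically highest weight.
\end{proof}

For the last lemma we recall how $\Phi$ is computed; see~\cite[Section 2]{SW}. The columns of the path
are added from right to left, and the letters of each column from top to bottom. To add a letter $c$ in row
$i$, select for $a=c-1,\dots,1$ a longest singular string of $\nu^{(a)}$ that is not longer than the
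previously selected one, allowing length zero. Add a box to each selected string and make it singular again.
Then delete a singular string of length one from each of $\nu^{(1)},\dots,\nu^{(i-1)}$. A completed column
is merged with the columns of the same factor that have already been added. No other labels change, and
the vacancy numbers are always those of the current sequence of rectangles.

\begin{lemma}\label{lem:word}
Let $y$ be a concatenation of blocks $0$ and $10$. Then $\Phi(b(y))$ has only $s$-strings. Its word is
obtained from $y$ by replacing each block $0$ by $0^s$ and each block $10$ by $1$, and appending
infinitely many zeros.
\end{lemma}

\begin{proof}
We add the blocks from right to left. The partitions $\nu^{(a)}$ with $a<r$ are empty. So adding a letter
$i\le r$ in row $i$ only creates strings of length one that are deleted at once.

It follows that adding a factor $u$ changes no string and raises $p_s^{(r)}$ by $s$. The word acquires the
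prefix $0^s$. This settles the block $0$.

For the block $10$ we must then add $u'$, starting from a rigged configuration in which all colabels are at
least $s$. We claim that after $j$ columns of $u'$, where $0\le j\le s$, there is one new string in $\nu^{(r)}$,
which is singular of length $j$, and the colabels of the old strings have dropped by $j$.

Assume this for some $j<s$. Then no old string is singular. The letter $r+1$ of the next column therefore
lengthens the new string, and the strings it creates in $\nu^{(1)},\dots,\nu^{(r-1)}$ are deleted again.
Merging the column does not change the vacancy numbers for lengths at least $j+1$, so the new string
stays singular. In total $p_s^{(r)}$ has changed by $1-2=-1$. This proves the claim.

For $j=s$ the claim says that the prefix $0^s$ of the word has been replaced by $1$.
\end{proof}

\end{document}
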